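\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[noend]{algorithmic}
\usepackage{algorithm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Par}{\mathrm{Parents}}
\newcommand{\av}[1]{\langle #1 \rangle}

\title{Robust Learning of Fixed-Structure Bayesian Networks:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit the task of learning a binary Bayesian network with a known graph after an adversary has replaced an $\eps$-fraction of the samples.
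Cheng, Diakonikolas, Kane, and Stewart proved that this can be done in polynomial time, from a near-optimal number of samples, with error independent of the dimension.
We give a short, self-contained proof of their theorem.
Our filter scores each sample by its squared excess over one fixed threshold, and a single inequality, which bounds the estimation error by the average score, justifies both stopping and filtering.
The proof uses no prior result from robust statistics, and it matches or improves every bound in the original statement.
\end{abstract}

\section{Introduction} \label{sec:intro}

A Bayesian network describes a high-dimensional distribution by listing the law of each variable given its parents in a directed acyclic graph.
When the graph is known and the data are clean, these laws can be learned by counting~\cite{Das97}.
Counting is fragile, however: a small fraction of outliers can bias every entry of the table slightly, and the biases add up to an error that grows with the dimension.

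Cheng, Diakonikolas, Kane, and Stewart~\cite{CDKS18} showed that an efficient algorithm can avoid this growth.
Their proof passes through more than a dozen lemmas.
Cheng and Lin~\cite{CL21} later simplified it by calling a robust mean estimator repeatedly, which leaves part of the work to the analysis of that estimator.
This paper addresses the following question:

\begin{question} \label{question}
Does the theorem of~\cite{CDKS18} have a short proof from textbook inequalities alone?
\end{question}

\subsection{Formal Setting and Our Results} \label{ssec:results}

We use the same model as~\cite{CDKS18}.

\begin{definition}[$\eps$-Corrupted Samples]
Draw $N$ independent samples from a distribution $P$ on $\{0,1\}^d$.
An adversary who sees $P$ and the samples then overwrites at most $\eps N$ of them with any points of $\{0,1\}^d$.
The resulting multiset is called \emph{$\eps$-corrupted}.
\end{definition}

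\paragraph{Bayesian Networks.}
Let $G$ be a directed acyclic graph on $\{1,\ldots,d\}$, numbered so that parents precede children.
An index $k=(i,a)$ consists of a node $i$ and an assignment $a$ to its parents, and $\Pi_k$ is the event $x_{\Par(i)}=a$.
There are $m=\sum_i 2^{|\Par(i)|}$ indices.
The Bayesian network $P$ with graph $G$ and table $p\in[0,1]^m$ generates $X_1,\ldots,X_d$ in order, setting $X_i=1$ with probability $p_{i,a}$ when $\Pi_{i,a}$ holds.
We write
\[
\pi_k=\Pr_P[\Pi_k]\;, \qquad \sigma_k=\pi_k\,p_k(1-p_k)\;, \qquad \rho=\min_k \sigma_k \;.
\]

\paragraph{Our Results.}
We answer Question~\ref{question} by proving the following statement.

\begin{theorem}[Main] \label{thm:main}
There is an absolute constant $C$ for which the following holds.
Let $0<\eps,\tau<1/2$, and let $P$ be a Bayesian network on $\{0,1\}^d$ with graph $G$ and $\rho\ge C\eps$.
Given $G$, $\eps$, $\tau$, and an $\eps$-corrupted set of $N\ge Cm\ln(m/(\eps\tau))/\eps^2$ samples from $P$, one can compute in time $O(Nd^2)$ a Bayesian network $Q$ with graph $G$ that satisfies
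\[
\dtv(P,Q)\le \eps\sqrt{\ln(1/\eps)/\rho}
\]
with probability at least $1-\tau$.\footnote{Arithmetic operations and random draws have unit cost.}
\end{theorem}

Theorem~\ref{thm:main} contains the main theorem of~\cite{CDKS18}.
That theorem assumes $c\le p_k\le 1-c$ and $\pi_k\ge\alpha$ for all $k$, where $\alpha\ge\Omega(\eps\sqrt{\log(1/\eps)}/c)$.
It asserts error $\eps\sqrt{\ln(1/\eps)}/(\alpha c)$ from $N=\widetilde\Omega(m\log(1/\tau)/\eps^2)$ samples in time $\widetilde O(Nd^2/\eps)$.
Under these assumptions $\rho\ge\alpha c/2\ge(\alpha c)^2$.
The first inequality gives $\rho\ge C\eps$ when the constant in the $\Omega(\cdot)$ is large, and the second gives the asserted error, including its leading constant~$1$.
As in~\cite{CDKS18}, the algorithm is not told $\alpha$, $c$, or $\rho$.

\paragraph{Related Work.}
Efficient robust estimation in high dimensions began with~\cite{DKK16,LRV16}, and spectral filtering for this purpose is due to~\cite{DKK16}.
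From~\cite{CDKS18} we take the plan of filtering $m$-dimensional residual vectors, the observation that their projections are martingales, and the bound in Lemma~\ref{lem:setup}(iii).
We reprove all that we use.

The closest later work is~\cite{CL21}.
It shows that the residuals around any guess $q$ satisfy a stability condition whose parameters depend on $p-q$, applies the mean estimator of~\cite{DHL19}, and repeats in an outer loop that contracts the error.
Its running time is nearly linear, which we do not match.
On the other hand, for constant $c$ it assumes that $\alpha$ is at least about $\eps^{2/3}$, so it does not cover the whole range of~\cite{CDKS18}.
We borrow from it the rescaling of the residuals by their empirical standard deviations, which is what produces a factor $1/\sqrt{\alpha c}$ in place of $1/(\alpha c)$.

Several other ingredients are standard.
Randomized deletion according to a score, and the use of Cauchy--Schwarz to turn a variance bound into a bound on the mean, are described in~\cite{DKK17,DK19}.
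Scores that vanish below a fixed cutoff appear, for example, in~\cite{DKPP23}.
Comparing Bayesian networks through the chain rule for KL divergence is classical (see~\cite{Das97}).
Our contribution is the choice of score and stopping rule, and the resulting direct analysis (Lemma~\ref{lem:key}).

\subsection{Overview of Algorithmic Techniques} \label{ssec:techniques}

In each round we compute the empirical table $q$, form the residuals of the samples with respect to $q$, and project them on a direction of largest normalized variance.
A sample with projection $y$ receives the score $\max(|y|-t,0)^2$, where $t$ depends only on $\eps$.
Let $H^2$ be the average score.
If $H$ is small we output $q$, and otherwise we delete samples with probability proportional to their scores.

The obstacle specific to Bayesian networks is that the clean samples concentrate when centered at the unknown $p$, and recentering at $q$ moves different samples by different amounts.
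In~\cite{CDKS18} this is handled with matrix perturbation bounds, uniform tail bounds, and a search for a violated tail threshold.
In~\cite{CL21} it is handled with stability around every $q$ and the outer loop.

We need only the triangle inequality.
The square root of our score is $1$-Lipschitz, so it suffices to know the mean squared movement, and that is bounded by the squared estimation error.
Comparing the chosen direction with the direction of the error then bounds this error in terms of $H$.
When $H$ is small, the bound says that $q$ is accurate.
When $H$ is large, the same bound says that the movement is negligible next to $H$, so almost all of the score belongs to corrupted samples.

\paragraph{Organization.}
Section~\ref{sec:prelims} fixes notation and states what we need from the clean samples.
Section~\ref{sec:alg} presents the algorithm and proves Theorem~\ref{thm:main}, and Section~\ref{sec:concl} closes with open questions.
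The three lemmas are proved in the appendices.

\section{Technical Preliminaries} \label{sec:prelims}

We assume the hypotheses of Theorem~\ref{thm:main} throughout, with $C$ sufficiently large. Set
\[
t=\sqrt{\ln(1/\eps)/2}\;, \qquad h(s)=\max(|s|-t,\,0)\;.
\]
The constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute and do not depend on $C$.
We write $o(1)$ for a quantity bounded by a function of $C$ alone that tends to $0$ as $C\to\infty$.
Since $C\eps\le\rho\le1/4$, each of $\eps$, $\eps/\rho$, and $1/t$ is $o(1)$.

For a multiset $A$ and a function $\phi$, let $\av{\phi}_A=\frac1N\sum_{x\in A}\phi(x)$ and $\|\phi\|_A=\av{\phi^2}_A^{1/2}$.
We always divide by $N$, so $\av{\phi}_A$ and $\|\phi\|_A^2$ are additive in $A$.
Cauchy--Schwarz and the bound $|s|\le t+h(s)$ give
\begin{equation} \label{eq:small}
|\av{\phi}_A|\le\sqrt{|A|/N}\;\|\phi\|_A\;, \qquad
\|\phi\|_A\le t\sqrt{|A|/N}+\|h(\phi)\|_A \;.
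\end{equation}

\begin{definition}[Residuals]
For $x\in\{0,1\}^d$ and $q\in[0,1]^m$, the vector $f(x,q)\in\R^m$ has entries $f(x,q)_{i,a}=(x_i-q_{i,a})\,\mathbf 1[x\in\Pi_{i,a}]$.
For $u\in\R^m$, we write $z_u(x)=u\cdot f(x,p)$.
\end{definition}

Each node contributes at most one nonzero entry, so $\|f(x,q)\|_2\le\sqrt d$.
We call the $2m$ events $\Pi_{i,a}\cap\{x_i=b\}$, $b\in\{0,1\}$, \emph{cells}.
The next lemma, proved in Appendix~\ref{app:prelims}, is all that we use about the clean samples.

\begin{lemma} \label{lem:good}
With probability at least $1-\tau/2$, a set $S$ of $N$ independent samples from $P$ is \emph{good}, in the following sense.
The frequency of each cell in $S$ is within $\eps$ of its probability, and for all $\|u\|_2\le1$,
\[
|\av{z_u}_S|\le\eps\;, \qquad
\Big|\,\|z_u\|_S^2-\sum_k\sigma_ku_k^2\,\Big|\le\eps\;, \qquad
\|h(z_u)\|_S^2\le2\eps\;.
\]
\end{lemma}

We also record three standard tools.

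\begin{fact}[see \cite{Ver18} for (a) and (b), and \cite{KW92} for (c)] \label{fact:tools}
Let $0<\gamma,\delta\le1/2$.
\begin{enumerate}
\item[(a)] (Bernstein.) If $\E e^{|Y|}=O(1)$, the average of $N$ independent copies of $Y$ is within $\gamma$ of $\E Y$, except with probability $2e^{-\Omega(\gamma^2N)}$.
\item[(b)] (Chernoff.) A sum of independent Bernoulli variables with total mean at most $\mu$ is within $\gamma\mu$ of its mean, except with probability $2e^{-\gamma^2\mu/3}$.
\item[(c)] (Power method.) For positive semidefinite $R\in\R^{m\times m}$, one can find a unit vector $w$ with $w^TRw\ge(1-\gamma)\|R\|_2$, except with probability $\delta$, using $O(\gamma^{-1}\log(m/(\gamma\delta)))$ matrix-vector products.
\end{enumerate}
\end{fact}

\section{Robust Learning Algorithm} \label{sec:alg}

\subsection{Main Technical Lemma and Proof of Theorem~\ref{thm:main}}

Let $S$ be the sample before corruption.
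The algorithm holds a multiset $S'$, the disjoint union of $S\setminus L$ and $E$.
Here $L\subseteq S$ consists of the clean points lost so far, and $E$ of the corrupted points still present.
Put $\eps'=1.01\eps$.
One round has the following guarantee.

\begin{proposition}[Filtering] \label{prop:filter}
Suppose that $S$ is good and $|L|,|E|\le\eps'N$.
With probability at least $1-\tau/(6d)$, Algorithm~\ref{alg:filter} run on $S'$ either
\begin{enumerate}
\item[(i)] outputs a Bayesian network $Q$ with $\dtv(P,Q)\le\eps\sqrt{\ln(1/\eps)/\rho}$, or
\item[(ii)] deletes some number $n\ge\eps N/(2d)$ of points of $E$, and at most $n/100$ points of $S\setminus L$.
\end{enumerate}
\end{proposition}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
Repeat Algorithm~\ref{alg:filter} until it outputs a network, giving up after $2d+1$ rounds or if some cell is empty.
Suppose that $S$ is good.
Initially $|L|,|E|\le\eps N$.
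Rounds of type (ii) remove at most $\eps N$ points of $E$ in total.
Hence there are at most $2d$ of them, and they add at most $\eps N/100$ points to $L$, so the hypothesis of Proposition~\ref{prop:filter} persists.
We therefore reach outcome (i), except with probability $\tau/2+(2d+1)\tau/(6d)\le\tau$.
The running time is bounded at the end of this section.
\end{proof}

\subsection{Algorithm {\tt Filter-By-Excess}}

We now describe one round and prove Proposition~\ref{prop:filter}, whose hypotheses we assume from here on.

\begin{algorithm}[ht]
\caption{\tt Filter-By-Excess}
\label{alg:filter}
\begin{algorithmic}[1]
\STATE {\bfseries Input:} $G$, $\eps$, $\tau$, the original sample size $N$, and the current multiset $S'$.
\STATE For each $k=(i,a)$, let $\hat\pi_k=\av{\mathbf 1_{\Pi_k}}_{S'}$, \ $q_k=\av{x_i\mathbf 1_{\Pi_k}}_{S'}/\hat\pi_k$, \ and $\hat\sigma_k=\hat\pi_kq_k(1-q_k)$.
\STATE Let $\hat\rho=\min_k\hat\sigma_k$, \ $V=\{u\in\R^m:\sum_k\hat\sigma_ku_k^2=\hat\rho\}$, \ and $y_u(x)=u\cdot f(x,q)$.
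\STATE \label{step:v} By the power method, find $v\in V$ with $\|y_v\|_{S'}\ge(1-\eps)\max_{u\in V}\|y_u\|_{S'}$.
\STATE Let $H=\|h(y_v)\|_{S'}$.
\IF{$H\le t\sqrt\eps/10$}
\STATE Output the Bayesian network $Q$ with graph $G$ and table $q$.
\ELSE
\STATE Delete each $x\in S'$ independently with probability $h(y_v(x))^2/d$.
\ENDIF
\end{algorithmic}
\end{algorithm}

The ellipsoid $V$ lies in the unit ball, so $|y_v|\le\sqrt d$ and the deletion probabilities are at most $1$.
We run Step~\ref{step:v} with failure probability $\tau/(12d)$, and we assume below that it succeeds.

\paragraph{Setup and Structural Lemmas.}
Let $Q$ be the network with table $q$.
We measure its error by the number $\chi\ge0$ defined by
\[
\chi^2=\sum_k\hat\pi_k\,\frac{(p_k-q_k)^2}{q_k(1-q_k)}\;.
\]
The first lemma says that the clean samples have nearly the same variance in all directions of $V$, and it relates $\chi$ to the other quantities of interest.

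\begin{lemma} \label{lem:setup}
The following hold.
\begin{enumerate}
\item[(i)] $\hat\rho=(1\pm o(1))\rho$, and $\|z_u\|_S^2=\hat\rho\pm O(\eps)$ for all $u\in V$.
\item[(ii)] $\dtv(P,Q)\le(1/2+o(1))\,\chi$.
\item[(iii)] $\|y_u-z_u\|_{S'}\le\chi/2$ for all $u\in V$.
\item[(iv)] $\max_{u\in V}\av{z_u}_{S'}=\sqrt{\hat\rho}\,\chi$.
\end{enumerate}
\end{lemma}

The second lemma is the inequality behind both branches of the algorithm.
Appendix~\ref{app:alg} contains the two proofs.

\begin{lemma} \label{lem:key}
$\sqrt{\hat\rho}\,\chi\le2.5\,\eps t+2\sqrt\eps\,H$.
\end{lemma}

\paragraph{The Case of Small Average Score.}
If $H\le t\sqrt\eps/10$, Lemma~\ref{lem:key} gives $\sqrt{\hat\rho}\,\chi\le2.7\,\eps t$.
By Lemma~\ref{lem:setup}(i) and (ii),
\[
\dtv(P,Q)\le(1.35+o(1))\,\eps t/\sqrt\rho\le\eps\sqrt{\ln(1/\eps)/\rho}\;,
\]
because $1.35<\sqrt2$.
This is outcome (i) of Proposition~\ref{prop:filter}.

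\paragraph{The Case of Large Average Score.}
If $H>t\sqrt\eps/10$, then $\sqrt\eps=o(H)$, and Lemma~\ref{lem:key} gives $\chi\le27\sqrt{\eps/\hat\rho}\,H=o(H)$.
Since $h$ is $1$-Lipschitz, goodness and Lemma~\ref{lem:setup}(iii) yield
\[
\|h(y_v)\|_{S\setminus L}\le\|h(z_v)\|_S+\|y_v-z_v\|_{S'}\le\sqrt{2\eps}+\chi/2=o(H)\;.
\]
The expected number of deletions is $\mu=NH^2/d\ge\eps N/d\ge C\ln(2d/\tau)$, and we have just shown that $S\setminus L$ accounts for only $o(\mu)$ of it.
By Fact~\ref{fact:tools}(b), we delete at least $\mu/2$ points of $E$ and at most $\mu/200$ points of $S\setminus L$, except with probability $4e^{-\Omega(\mu)}\le\tau/(12d)$.
This is outcome (ii), and Proposition~\ref{prop:filter} is proved.

\paragraph{Running Time of Algorithm~\ref{alg:filter}.}
Let $M=\av{f(x,q)f(x,q)^T}_{S'}$ and $D=\diag(\hat\sigma_k)$.
Under the substitution $v=\sqrt{\hat\rho}\,D^{-1/2}w$, Step~\ref{step:v} is an instance of Fact~\ref{fact:tools}(c) with $R=D^{-1/2}MD^{-1/2}$.
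For each pair of cells, we keep a count of the points of $S'$ lying in both.
A point lies in $d$ cells and is deleted at most once, so these counts cost $O(Nd^2)$ time over the whole run.
They give $q$ and $R$ in time $O(m^2)$ per round.
The events $\Pi_{i,a}$ of a fixed node are disjoint and have probability at least $\eps$, so $m\le d/\eps$.
The power method therefore takes time $O(m^2\eps^{-1}\log(m/(\eps\tau)))=O(Nd)$.
Scoring the points also takes $O(Nd)$.
With at most $2d+1$ rounds, the total is $O(Nd^2)$.

\section{Conclusions and Future Directions} \label{sec:concl}

We have proved the theorem of~\cite{CDKS18} with a single filtering loop, one fixed threshold, and one main inequality.
We did not optimize $C$, and the value that the proof provides is very large.
It would be interesting to know whether an equally short argument can reach the nearly-linear running time of~\cite{CL21} throughout the range $\rho\ge C\eps$.

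\appendix

\section{Omitted Proofs from Section~\ref{sec:prelims}} \label{app:prelims}

\begin{proof}[{\bf Proof of Lemma~\ref{lem:good}}]
Fix $\|u\|_2\le1$, let $X\sim P$, and write $A_i=X_{\Par(i)}$. Then
\[
Z:=z_u(X)=\sum_{i=1}^d u_{i,A_i}(X_i-p_{i,A_i})\;.
\]
Given $X_1,\ldots,X_{i-1}$, the $i$-th term has mean zero and lies in an interval of length $\ell_i=\max_a|u_{i,a}|$, where $\sum_i\ell_i^2\le1$.
The terms are thus orthogonal, so $\E Z=0$ and $\E Z^2=\sum_k\sigma_ku_k^2$.
By Hoeffding's lemma, the conditional moment generating function of the $i$-th term is at most $e^{\lambda^2\ell_i^2/8}$.
Hence $\E e^{\lambda Z}\le e^{\lambda^2/8}$ for all real $\lambda$, and $\Pr[|Z|\ge s]\le2e^{-2s^2}$ for $s\ge0$.
It follows that $\E e^{Z^2}\le3$ and
\[
\E\,h(Z)^2=\int_0^\infty2s\Pr[|Z|>t+s]\,ds\le e^{-2t^2}\int_0^\infty4se^{-2s^2}\,ds=\eps\;.
\]

It remains to show that the averages of $z_u$, $z_u^2$, $h(z_u)^2$, and the cell indicators over $S$ are all within $\eps$ of their expectations.
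Each of these functions is at most $1+z_u^2$ in absolute value.
By Fact~\ref{fact:tools}(a), any one average is accurate to $\eps/2$, except with probability $2e^{-\Omega(\eps^2N)}$.
Take a union bound over the $2m$ cells and over an $(\eps/8d)$-net of the unit ball with at most $(24d/\eps)^m$ points.
By the choice of $N$, the total failure probability is at most $\tau/2$.
Since $\|f(x,p)\|_2\le\sqrt d$, the first three functions are $2d$-Lipschitz in $u$ on the unit ball.
Passing from the net to an arbitrary $u$ therefore changes each average and each expectation by at most $\eps/4$.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:alg}} \label{app:alg}

\begin{proof}[{\bf Proof of Lemma~\ref{lem:setup}}]
(i) The cell probabilities $\pi_kp_k$ and $\pi_k(1-p_k)$ are at least $\sigma_k\ge C\eps$.
Their estimates $\hat\pi_kq_k$ and $\hat\pi_k(1-q_k)$ are off by at most $\eps+\eps'$, hence by a factor $1\pm O(\eps/\sigma_k)$.
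Taking sums, quotients, and products, we get
\begin{equation} \label{eq:ratios}
\frac{\hat\pi_k}{\pi_k}\,,\quad\frac{q_k}{p_k}\,,\quad\frac{1-q_k}{1-p_k}\,,\quad\frac{\hat\sigma_k}{\sigma_k}\;=\;1\pm O(\eps/\sigma_k)\;=\;1\pm o(1)\;.
\end{equation}
Thus $\hat\rho=(1\pm o(1))\rho$ and $\hat\sigma_k=\sigma_k\pm O(\eps)$.
For $u\in V$, goodness now gives $\|z_u\|_S^2=\sum_k\hat\sigma_ku_k^2\pm O(\eps)=\hat\rho\pm O(\eps)$.

(ii) By Pinsker's inequality, the chain rule for KL divergence, and~\eqref{eq:ratios},
\[
2\,\dtv(P,Q)^2\le\KL(P\,\|\,Q)=\sum_k\pi_k\int_{p_k}^{q_k}\frac{s-p_k}{s(1-s)}\,ds\le(1+o(1))\,\frac{\chi^2}{2}\;.
\]
Here the integral is the divergence between Bernoulli distributions with means $p_k$ and $q_k$.

(iii) As $\|u\|_2\le1$, we have $(y_u(x)-z_u(x))^2\le\|f(x,q)-f(x,p)\|_2^2=\sum_k\mathbf 1[x\in\Pi_k]\,(p_k-q_k)^2$.
Summing over $S'$ gives $\|y_u-z_u\|_{S'}^2\le\sum_k\hat\pi_k(p_k-q_k)^2\le\chi^2/4$.

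(iv) The definition of $q$ gives $\av{z_u}_{S'}=\sum_ku_k\hat\pi_k(q_k-p_k)$.
By Cauchy--Schwarz and its equality case, the maximum over $V$ is $\big(\hat\rho\sum_k\hat\pi_k^2(q_k-p_k)^2/\hat\sigma_k\big)^{1/2}=\sqrt{\hat\rho}\,\chi$.
\end{proof}

\begin{proof}[{\bf Proof of Lemma~\ref{lem:key}}]
Let $r=\sqrt{\hat\rho}\,\chi$.
We may assume $r\ge\eps t$, so that $\eps=o(r)$.
Note also that $\sqrt\eps\,\chi=r\sqrt{\eps/\hat\rho}=o(r)$.
Let $u\in V$ attain the maximum in Lemma~\ref{lem:setup}(iv).
By goodness and~\eqref{eq:small},
\begin{equation} \label{eq:mean}
r=\av{z_u}_S-\av{z_u}_L+\av{z_u}_E\le\eps+\sqrt{\eps'}\,\big(\|z_u\|_L+\|z_u\|_E\big)\;.
\end{equation}
From~\eqref{eq:small}, goodness, and Lemma~\ref{lem:setup}(iii), we also have
\begin{equation} \label{eq:known}
\|z_u\|_L\le t\sqrt{\eps'}+\sqrt{2\eps}\;, \qquad
\|z_v\|_E\le\|y_v\|_E+\chi/2\le t\sqrt{\eps'}+H+\chi/2\;.
\end{equation}

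What is missing is a bound on $E$ in the direction $u$ rather than $v$.
The choice of $v$ and two applications of Lemma~\ref{lem:setup}(iii) give
\[
(1-\eps)\|z_u\|_{S'}\le\|z_v\|_{S'}+\chi\;.
\]
We square both sides and expand $\|\cdot\|_{S'}^2=\|\cdot\|_S^2-\|\cdot\|_L^2+\|\cdot\|_E^2$.
By Lemma~\ref{lem:setup}(i),
\begin{align*}
(1-\eps)^2\|z_u\|_{S'}^2&\ge\hat\rho-O(\eps)-\|z_u\|_L^2+(1-\eps)^2\|z_u\|_E^2\;,\\
(\|z_v\|_{S'}+\chi)^2&\le\hat\rho+O(\eps)+(\|z_v\|_E+\chi)^2+O(r)\;,
\end{align*}
where the second line uses $\|z_v\|_{S'}\le\|z_v\|_E+O(\sqrt{\hat\rho})$ in the cross term.
The two terms $\hat\rho$ cancel.
Taking square roots and then using~\eqref{eq:known}, we obtain
\[
(1-\eps)\|z_u\|_E\le\sqrt{\|z_u\|_L^2+(\|z_v\|_E+\chi)^2}+O(\sqrt r)\le t\sqrt{2\eps'}+H+O(\chi+\sqrt r)\;.
\]
Substituting this and the bound on $\|z_u\|_L$ into~\eqref{eq:mean} gives
\[
(1-\eps)\,r\le(1+\sqrt2)\,\eps't+\sqrt{\eps'}\,H+O\big(\eps+\sqrt\eps\,\chi+\sqrt{\eps r}\big)\;.
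\]
The last term is $o(r)$, and $1.01(1+\sqrt2)<2.44$.
Hence $r\le2.5\,\eps t+2\sqrt\eps\,H$.
\end{proof}

\end{document}
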